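\documentclass[reqno,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
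\allowdisplaybreaks

\begin{document}

\title{\sc Finite-time blow-up in a three-dimensional multiphase Cahn--Hilliard--Darcy model with constant mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that smooth solutions of the three-dimensional multiphase Cahn--Hilliard--Darcy system can become singular in finite time, although the mobility and the permeability are constant and no force is applied. More precisely, for every sufficiently large number of species there is a constant, symmetric, positive definite mobility tensor with the following property. In every smooth bounded domain and for every smooth potential, there are smooth initial data whose phase field stays bounded but loses its continuity at an interior point, while the velocity becomes unbounded. The singularity is asymptotically self-similar. If the mobility is small, the solution stays strictly inside the Gibbs simplex, so that the logarithmic potential is covered as well. The singularity is caused by Darcy's law: with the same mobility, solutions of the Cahn--Hilliard--Brinkman system remain H\"older continuous. We first construct an exact self-similar solution in the whole space, and then localize it.
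\end{abstract}

\section{Introduction}

Many continuum models of tumor growth treat the tissue as a mixture of cell species which adhere to each other and move through a porous matrix. Adhesion is described by a Ginzburg--Landau energy and the motion by Darcy's law. The result is a \emph{Cahn--Hilliard--Darcy system} with one phase field for each species \cite{Wise,GLNS}. The same equations describe mixtures in a Hele-Shaw cell.

Knopf and Signori \cite{KS} constructed global weak solutions for a general class of such models, with any number of species and with a fourth-order mobility tensor. They solve the model with Brinkman's equation first and then let the viscosities tend to zero. In three dimensions it is not known whether their solutions are unique, or whether they are smooth for smooth data. We study the second question in the case of constant coefficients.

\paragraph{A multiphase Cahn--Hilliard--Darcy model.}
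Let $\Omega\subset\R^3$ be a bounded domain with outer normal $\mathbf n$. We consider the following system, which we call (MCHD):
\begin{subequations}\label{MCHD}
\begin{alignat}{2}
\Div v=0,\qquad \nu v+\nabla p&=(\nabla\varphi)^\top\mu &&\quad\text{in }\Omega\times(0,T),\\
\partial_t\varphi+(\nabla\varphi)v&=\Div(\CC\nabla\mu)+S(\varphi)&&\quad\text{in }\Omega\times(0,T),\\
\mu&=-\gamma\eps\Delta\varphi+\gamma\eps^{-1}\Psi_\varphi(\varphi)&&\quad\text{in }\Omega\times(0,T),\\
\partial_{\mathbf n}\varphi=0,\qquad(\CC\nabla\mu)\mathbf n&=0,\qquad p=0&&\quad\text{on }\partial\Omega\times(0,T).
\end{alignat}
\end{subequations}
The symbols have the following meaning.
\begin{itemize}[leftmargin=*]
\item The \emph{phase field} $\varphi=(\varphi_1,\dots,\varphi_L)^\top$ collects the volume fractions of the tumor species, and $1-\sum_i\varphi_i$ is the fraction of healthy cells. The \emph{chemical potentials} are collected in $\mu$. The function $\Psi$ is the potential, and $S$ is a source term which may vanish.
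\item The \emph{velocity} is $v$ and the \emph{pressure} is $p$. The parameters $\nu,\gamma,\eps$ are positive constants.
\item The \emph{mobility} $\CC\in\R^{L\times3\times L\times3}$ acts by $[\CC B]_{ij}=\sum_{k,l}\CC_{ijkl}B_{kl}$. It is constant, symmetric and positive definite.
\end{itemize}
This is the Darcy model of \cite{KS} without nutrient and without volume source, with the boundary conditions encoded in the weak formulation used there. If $S=0$, smooth solutions obey the energy law
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\frac{\gamma\eps}2|\nabla\varphi|^2+\frac\gamma\eps\Psi(\varphi)\dd x+\int_\Omega\CC\nabla\mu:\nabla\mu+\nu|v|^2\dd x=0 .
\end{equation}
The leading terms of \eqref{MCHD} are invariant under $\varphi\mapsto\varphi(\lambda x,\lambda^4t)$. For this scaling the energy is critical in two dimensions and supercritical in three.

The known results, most of which concern $L=1$, reflect this difference. Wang and Zhang \cite{WZ} and Lowengrub, Titi and Zhao \cite{LTZ} obtained strong solutions which are global in two dimensions and local in three. Regularity for large times and near energy minimizers was proved in \cite{WW}, and mass sources were included in \cite{JWZ}. For the logarithmic potential, three-dimensional strong solutions are known locally in time or under smallness conditions \cite{GGW,G}; see \cite{GOW} for a recent account. In contrast, Cahn--Hilliard--Brinkman systems are globally well posed in three dimensions \cite{BCG,EG}. To our knowledge, the literature contains no example of a singularity for a Cahn--Hilliard--Darcy system with constant positive mobility.

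We show that such singularities exist. In particular, there is no global regularity theory for the class of models in \cite{KS}, even if all coefficients are constant. Our example needs many species and an anisotropic tensor $\CC$. The binary model with scalar mobility remains open.

The proof owes its general philosophy to three sources. Star\'a and John \cite{SJ} constructed singular solutions of parabolic systems by fitting variable coefficients to a given solution. Tao used multipliers of order zero to program a blow-up in an averaged Navier--Stokes equation \cite{TaoNS}, and a target space of high dimension to do so for a wave system \cite{TaoNLW}. In these works a coefficient function or the nonlinearity is designed. In \eqref{MCHD} the nonlinearity is given and the potential is of lower order, so only finitely many constants are at our disposal. The main new idea is that the missing freedom can be supplied by a weak, large-scale flow which the solution generates itself. The localization uses the familiar stability of self-similar solutions up to finitely many modes (see, e.g., \cite{CRS}) and an inner--outer decomposition in the spirit of \cite{CPM}.

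\paragraph{Structure of this paper.}
Section~\ref{sec:mech} describes the mechanism informally. Section~\ref{sec:MA} contains notation, auxiliary results, assumptions and the main theorems. The self-similar profile is constructed in Section~\ref{sec:profile}. In Section~\ref{sec:blowup} we deduce blow-up for (MCHD) and compare with the Brinkman model.

\section{The mechanism behind the singularity}\label{sec:mech}

This section is only a guide. Apart from equation \eqref{profile}, it is not used in the proofs.

Drop $\Psi$ and $S$, and let $\nu=\gamma\eps=1$. Then $\varphi(x,t)=\Phi(x/(-t)^{1/4})$ is a solution in $\R^3$ if
\begin{equation}\label{profile}
\tfrac14(\nabla\Phi)y+\Div(\CC\nabla\Delta\Phi)+(\nabla\Phi)U=0,\qquad U=-\PP\big((\nabla\Phi)^\top\Delta\Phi\big),
\end{equation}
where $\PP$ is the Helmholtz projection. A solution of \eqref{profile} is assembled from three parts.
\begin{itemize}[leftmargin=*]
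\item \emph{A core.} Convection redistributes the spectral density $|\widehat\Phi|^2$ and must lower its moment of order two, which is the energy. The dilation term in \eqref{profile} carries this density towards low frequencies and, in three dimensions, conserves its moment of order three. Suppose that six units are removed at frequency $2$, and that five are placed at frequency $1$ and one at frequency $4$. The energy drops, since $5+16<24$. Nevertheless, the unit at frequency $4$ more than refills frequency $2$, since $64>48$.
\item \emph{An outer flow.} Between these frequencies the density has to be stored in a component which does not feel the core flow. This requires a rotation among the species which depends on the modulus of the frequency. It is produced by the Doppler shift in a weak flow on a large scale $R$. That flow is driven by the stored energy itself.
\item \emph{A constraint.} A mobility which strongly damps curls forces $\Phi$ to be close to a tensor of Riesz transforms of order about $R^2$ of a few functions. Such a tensor is spread over distances of order $R$. It therefore feels the outer flow, while the effect of the core flow on most of its components cancels by incompressibility.
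\end{itemize}

\section{Mathematical analysis}\label{sec:MA}

\subsection{Notation}

We write $\R^3_*=\R^3\setminus\{0\}$. Frequencies are denoted by $\xi=\rho\omega$ and $\eta=\rho'\omega'$ with $\omega,\omega'\in\Sp$. The angle between them is $\theta$, and $q=\xi-\eta$. The orthogonal projection onto $q^\perp$ is $P_q$, and for a vector $p$ we put $p_\perp=P_\xi p$. Note that
\begin{equation}\label{height}
|P_q\xi|=|P_q\eta|=\frac{\rho\rho'\sin\theta}{|q|}=\frac{\rho|q_\perp|}{|q|}.
\end{equation}

Let $E$ and $F$ be the Banach spaces of continuous functions on $\R^3_*$, with values in a Euclidean space, for which
\[
\|f\|_E=\sup\frac{|f(\xi)|}{W(\rho)},\quad W(\rho)=\rho^{-13/4}(1+\rho)^{-7/4},\qquad\qquad
\|g\|_F=\sup\frac{|g(\xi)|}{\rho^{-5/2}+\rho^{-3/2}}
\]
are finite. Their elements are even unless stated otherwise. A sequence which is bounded by $C\rho^{-2}$ and converges locally uniformly on $\R^3_*$ converges in $F$.

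A \emph{transversal field} is an odd measurable function $u:\R^3\to\R^3$ with $u(q)\cdot q=0$. We use the norms
\[
\|u\|_*=\operatorname{ess\,sup}|q|^2|u(q)|,\qquad \|u\|_\circ=\operatorname{ess\,sup}|q|(1+|q|)|u(q)|,
\]
and weak-$*$ convergence refers to the corresponding weighted $L^\infty$ spaces. A \emph{kernel} is a continuous matrix-valued function $\Gamma$ on $\Sp\times\Sp$ with $\Gamma(-\omega,-\omega')=\Gamma(\omega,\omega')$. We set
\begin{align*}
X_\Gamma(u,f)(\xi)&=\int\big(u(\xi-\eta)\cdot\eta\big)\,\Gamma(\omega,\omega')f(\eta)\dd\eta,\\
Y_\Gamma(f,g)(q)&=-\frac12\int(\rho^2-\rho'^2)\,\big(f(\xi)\cdot\Gamma(\omega,\omega')g(\eta)\big)\,P_q\xi\dd\xi\qquad(\eta=\xi-q).
\end{align*}
If $f$ and $g$ have the same parity, then $Y_\Gamma(f,g)$ is transversal, and $X_\Gamma(u,f)$ has the parity of $f$.

The Fourier transform is normalized by $\Phi(y)=\int e^{iy\cdot\xi}\widehat\Phi(\xi)\dd\xi$. If $\widehat\Phi=ih$ and $\widehat U=iu$ with real odd $h$ and $u$, then \eqref{profile} becomes
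\begin{equation}\label{fourier}
-\tfrac14(\rho\partial_\rho+3)h+\rho^4C(\omega)h=X_I(u,h),\qquad u=Y_I(h,h),
\end{equation}
where $C(\omega)_{ik}=\sum_{j,l}\CC_{ijkl}\omega_j\omega_l$. The formula for $u$ has been symmetrized by $\xi\mapsto q-\xi$.

\subsection{Auxiliary results}

The linear part of \eqref{fourier} is inverted by integration along rays.

\begin{lemma}\label{lem:ray}
Let $\mathcal Q(\rho,r,\omega)$ be a continuous matrix function for $0<\rho<r$, even in $\omega$, with $|\mathcal Q|\le C_0e^{-c_0(r^4-\rho^4)}$, where $c_0>0$. Then
\[
\cR g(\rho\omega)=4\rho^{-3}\int_\rho^\infty\mathcal Q(\rho,r,\omega)\,g(r\omega)\,r^2\dd r
\]
satisfies $|\cR g|\le C\rho^{-3}(1+\rho)^{-5/2}\|g\|_F$. For a sequence of such operators with common $C_0,c_0$, locally uniform convergence of $\cR g$ implies convergence in $E$, and locally uniform convergence of $\mathcal Q$ implies convergence in the operator norm from $F$ to $E$.
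\end{lemma}

\begin{proof}
The integral is bounded for $\rho\le1$ and is $O(\rho^{-5/2})$ for $\rho\ge1$. The resulting bound is $o(W)$ at $0$ and at $\infty$, which gives the second claim. For the third, note in addition that the ranges $r<\rho+\delta$ and $r>1/\delta$ contribute little if $\delta$ is small and $\rho$ stays in a compact set.
\end{proof}

For a positive, even, continuous function $K$ on $\Sp$ we write
\[
\cL=-\tfrac14(\rho\partial_\rho+3)+K(\omega)\rho^4 .
\]
The choice $\mathcal Q=e^{-K(\omega)(r^4-\rho^4)}$ defines an operator $\cR_0$, and $\cR_0g$ is the only solution in $E$ of $\cL f=g$. If $M(\xi)$ is continuous, even and skew-symmetric, then $\cL-M$ is inverted by
\begin{equation}\label{RM}
\cR_M=Q\,\cR_0\,Q^\top,\qquad\text{where $Q(\xi)$ is orthogonal and }\rho\partial_\rho Q=-4MQ .
\end{equation}
These operators are bounded independently of $M$. They converge in norm if $M$ converges locally uniformly on $\R^3_*$.

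\begin{lemma}\label{lem:bounded}
Let $\Gamma$ be a kernel.
\begin{enumerate}[label=\rm(\alph*)]
\item $|X_\Gamma(u,f)|\le C\|\Gamma\|_\infty\|u\|_*\|f\|_E\,\rho^{-2}$ and $|Y_\Gamma(f,g)|\le C\|\Gamma\|_\infty\|f\|_E\|g\|_E\,|q|^{-1/2}(1+|q|)^{-5/2}$.
\item For fixed $f$, the map $u\mapsto X_\Gamma(u,f)$ takes bounded weak-$*$ convergent sequences to convergent sequences in $F$.
\item The derivative of $f\mapsto X_\Gamma(Y_\Gamma(f,f),f)$ at any point is a compact operator from $E$ to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho W$ is integrable and radially decreasing, so its convolution with $|q|^{-2}$ is $O(\rho^{-2})$. Moreover, $\frac12|\rho^2-\rho'^2||P_q\xi|\le|q|\rho\rho'$ and $(\rho W)*(\rho W)\le C|q|^{-3/2}(1+|q|)^{-5/2}$. This proves (a).

The value $X_\Gamma(u,f)(\xi)$ is the pairing of $|q|^2u\in L^\infty$ with a function which, by Vitali's theorem, depends continuously in $L^1$ on $\xi\ne0$. Hence these functions are locally equicontinuous for bounded $u$, and (b) follows. For the same reason, if $u=Y_\Gamma(f,f)$ is fixed, the functions $X_\Gamma(u,g)$ with $\|g\|_E\le1$ are locally equicontinuous. Together with (a) and (b), this gives (c).
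\end{proof}

The outer flow is associated with kernels which are concentrated near $\omega'=\pm\omega$.

\begin{lemma}\label{lem:conc}
Let $R\ge1$ and $|\Gamma|\le R^2e^{-R^2\sin^2\theta/4}$. The following holds with absolute constants.
\begin{enumerate}[label=\rm(\alph*)]
\item $\|R^{-1}Y_\Gamma(f,g)(\cdot/R)\|_\circ\le C_1\|f\|_E\|g\|_E$.
\item The region $|q|\ge\rho/2$ contributes at most $CR^{-1}\|u\|_*\|f\|_E\,\rho^{-2}$ to $X_\Gamma(u,f)(\xi)$. For $|q|\le\rho/2$,
\begin{equation}\label{near}
|\Gamma|\,|u(q)\cdot\eta|\le R^2e^{-R^2|q_\perp|^2/(9\rho^2)}\,\frac{\rho|q_\perp|}{|q|}\,|u(q)| .
\end{equation}
\item If $|u|\le|q|^{-1/2}(1+|q|)^{-5/2}$, then $\|X_\Gamma(u,f)\|_F\le CR^{-1/4}\|f\|_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|f\|_E=\|g\|_E=1$.

(a) By symmetry it suffices to integrate over $\rho\le\rho'$. There $\sigma:=\rho+|q|$ satisfies $\rho'\le\sigma\le3\rho'$. If $\beta$ is the angle between $\xi$ and $q$, then $\sin\theta\ge|q|\sin\beta/\sigma$ and $|\rho^2-\rho'^2||P_q\xi|\le2\sigma|q|\rho\sin\beta$. We have $\int_0^\pi e^{-x^2\sin^2\beta/4}\sin^2\beta\dd\beta\le Cx^{-j}$ for $j=2,3$. Hence
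\begin{equation}\label{Ybound}
|Y_\Gamma(f,g)(q)|\le CR^{2-j}|q|^{1-j}\int_0^\infty\rho^3W(\rho)\,\sigma^{1+j}W(\sigma)\dd\rho .
\end{equation}
Both integrals are bounded, because $\sigma^3W(\sigma)\le\rho^{-1/4}$ and $\sigma^4W(\sigma)\le1$.

(b) If $|q|\ge\rho/2$, then \eqref{height} gives $|u(q)\cdot\eta|\le8\|u\|_*\rho^{-2}\rho'\sin\theta$. Now use $\int_{\Sp}|\Gamma|\sin\theta\dd\omega'\le C/R$ and $\int_0^\infty\rho'^3W(\rho')\dd\rho'<\infty$. If $|q|\le\rho/2$, then $\sin\theta=|q_\perp|/\rho'\ge2|q_\perp|/(3\rho)$.

(c) Insert $e^{-x^2/9}\le Cx^{-9/4}$ into \eqref{near}. The region $|q|\le\rho/2$ then contributes at most
\[
CR^{-1/4}\rho^{13/4}W(\rho)\int|q_\perp|^{-5/4}|q|^{-3/2}(1+|q|)^{-5/2}\dd q\le CR^{-1/4}(1+\rho)^{-7/4}.\qedhere
\]
\end{proof}

Finally, we need a persistence principle. Let $\cP$ be a compact metric space. A \emph{cubic family} is a family of polynomial maps $\Xi_\alpha:E\to E$, $\alpha\in\cP$, of degree at most three and with uniformly bounded coefficients, such that $\alpha\mapsto\Xi_\alpha(f)$ is continuous for each $f$. A \emph{regular branch} is a continuous family of fixed points $f_\alpha=\Xi_\alpha(f_\alpha)$ for which the operators $I-D\Xi_\alpha(f_\alpha)$ have uniformly bounded inverses.

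\begin{lemma}\label{lem:persist}
Let $f_\alpha$ be a regular branch of $\Xi_\alpha$. Let $\Xi^j_\alpha$ be cubic families with coefficients bounded independently of $j$, such that
\begin{equation}\label{close}
\sup_\alpha\Big(\|\Xi^j_\alpha(f_\alpha)-f_\alpha\|_E+\|D\Xi^j_\alpha(f_\alpha)-D\Xi_\alpha(f_\alpha)\|\Big)\to0 .
\end{equation}
Then for large $j$ there are regular branches $f^j_\alpha$ of $\Xi^j_\alpha$, and $f^j_\alpha\to f_\alpha$ uniformly in $\alpha$.

Condition \eqref{close} holds in particular in the following situation: $\Xi_\alpha=\cR_\alpha\cN$ and $\Xi_\alpha^j=\cR_\alpha^j\cN^j_\alpha$, the map $\cN:E\to F$ has compact derivatives, the coefficients of $\cN_\alpha^j$ converge in norm to those of $\cN$, and the linear operators $\cR^j_\alpha$ are uniformly bounded and converge strongly to $\cR_\alpha$, all uniformly in $\alpha$.
\end{lemma}

\begin{proof}
For large $j$, the map $f\mapsto f-(I-D\Xi_\alpha(f_\alpha))^{-1}(f-\Xi^j_\alpha(f))$ is a $\frac12$-contraction of a ball around $f_\alpha$ whose radius is independent of $\alpha$ and $j$. Its fixed point $f^j_\alpha$ tends to $f_\alpha$ uniformly, and uniform invertibility persists. Continuity follows from the resulting estimate $\|f^j_\alpha-f^j_{\alpha'}\|\le C\|\Xi^j_\alpha(f^j_{\alpha'})-f^j_{\alpha'}\|$ for $\alpha$ near $\alpha'$. For the last claim, note that $\{\cN(f_\alpha)\}$ and $\{D\cN(f_\alpha)g:\|g\|_E\le1\}$, with $\alpha\in\cP$, are relatively compact in $F$. On such sets strong convergence is uniform.
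\end{proof}

\subsection{Assumptions}

The number $L_0$, the tensor $\CC_*$ and the profile $\Phi$ are those of Theorem~\ref{thm:profile} below. For $L>L_0$ we extend $\Phi$ by zero and $\CC_*$ by the identity.

\begin{enumerate}[label=$\mathbf{A\arabic*}$]
\item\label{A1} The domain $\Omega\subset\R^3$ is smooth and bounded, $x_0\in\Omega$, and $\nu,\gamma,\eps>0$.
\item\label{A2} We have $L\ge L_0$ and $\CC=\mathfrak m\,\CC_*$ with an arbitrary constant $\mathfrak m>0$.
\item\label{A3} For some $\bar\varphi\in\R^L$, the functions $\Psi$ and $S$ are smooth in a neighborhood of the closed ball $\mathcal B$ with center $\bar\varphi$ and radius $\sqrt{\mathfrak m\nu}\,(\|\Phi\|_{L^\infty}+1)$.
\end{enumerate}

\subsection{Main results}

\begin{theorem}[Existence of a self-similar profile]\label{thm:profile}
There exist $L_0\in\mathbb N$, a constant, symmetric, positive definite tensor $\CC_*\in\R^{L_0\times3\times L_0\times3}$, and a bounded, odd, smooth solution $\Phi:\R^3\to\R^{L_0}$ of \eqref{profile} with $\CC=\CC_*$ and $U\not\equiv0$. It satisfies $|\widehat{\nabla\Phi}(\xi)|\le C|\xi|^{-2}(1+|\xi|)^{-2}$.
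\end{theorem}

\begin{theorem}[Finite-time blow-up for (MCHD)]\label{thm:blowup}
Assume \ref{A1}--\ref{A3}. Then there exist $T>0$ and a solution $(\varphi,\mu,v,p)\in C^\infty(\overline\Omega\times[0,T))$ of \eqref{MCHD} with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item The phase field takes values in $\mathcal B$, and
\[
\varphi\in L^\infty(0,T;H^1),\qquad\mu\in L^2(0,T;H^1),\qquad v\in L^2(0,T;L^2).
\]
\item With $r(t)=(\mathfrak m\gamma\eps(T-t))^{1/4}$, we have
\[
\varphi\big(x_0+r(t)y,t\big)-\varphi(x_0,t)\to\sqrt{\mathfrak m\nu}\;\Phi(y)\quad\text{as }t\to T,
\]
locally uniformly in $y\in\R^3$. In particular, the functions $\varphi(t)$ have no common modulus of continuity.
\item For some $c>0$ and all $t$ close to $T$,
\[
\|\nabla\varphi(t)\|_{L^\infty}\ge c(T-t)^{-1/4},\qquad\|\varphi(t)\|_{H^2}\ge c(T-t)^{-1/8},\qquad\|v(t)\|_{L^\infty}\ge c(T-t)^{-3/4}.
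\]
\end{enumerate}
\end{theorem}

For comparison we record a standard bootstrap. Its regularity hypotheses are satisfied by the weak solutions of the Brinkman model constructed in \cite{KS}.

\begin{proposition}[No loss of continuity in the Brinkman model]\label{prop:B}
Let $\CC$ be constant, symmetric and positive definite, $|\Psi_{\varphi\varphi}(\varphi)|\le C(1+|\varphi|^2)$ and $|S(\varphi)|\le C(1+|\varphi|)$. Let $\varphi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3)$ be a weak solution of the Cahn--Hilliard part of \eqref{MCHD} with a velocity $v\in L^2(0,T;H^1)$, and let $\varphi(0)\in H^2$ with $\partial_{\mathbf n}\varphi(0)=0$. Then $\varphi\in L^\infty(0,T;H^r)$ for all $r<2$. In particular, the functions $\varphi(t)$ are uniformly H\"older continuous.
\end{proposition}

\begin{remark}
(a) Every potential which is smooth on $\R^L$ satisfies \ref{A3}. If $\bar\varphi$ lies in the open Gibbs simplex and $\mathfrak m\nu$ is small, then $\mathcal B$ lies in the open simplex too. Theorem~\ref{thm:blowup} then applies to the logarithmic and the obstacle potential, and the solution is strictly separated from the pure phases up to the singular time.

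(b) The construction gives no explicit values for $L_0$ or for the condition number of $\CC_*$. We do not claim that the blow-up is stable, or that it occurs for isotropic mobilities.
\end{remark}

\section{Existence of a self-similar profile}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
In Steps 1--4 we solve a reduced equation exactly and in a robust way. In Steps 5--7 we approximate it by \eqref{fourier}, treating the outer flow as a parameter. Step 8 makes this flow self-consistent.

\textbf{Step 1: The core.}
Let $\psi_j(\rho)=\psi(\rho-j)$, where $\psi$ is a smooth bump of integral one which is positive on $(-\delta,\delta)$ and zero elsewhere. We claim that for small $\delta$ there are an odd integer $k$, a unit vector $e_0\in\R^k$, a symmetric $k\times k$ matrix $A$ with $Ae_0=0$, and an even function $b\in C_c^\infty(\R^3_*;e_0^\perp)$ with $|b|\le C(\psi_1+\psi_2+\psi_4)$, such that the following holds. With
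\[
\Gamma_c=(\omega\cdot\omega')A,\qquad\cN(f)=X_{\Gamma_c}\big(Y_{\Gamma_c}(f,f),f\big),\qquad\cT=b\cdot\cN(b),
\]
we have, for a constant $c_*>0$,
\begin{equation}\label{transfer}
\rho^2\cT=c_*\big(5t_1\psi_1-6t_2\psi_2+t_4\psi_4\big),\qquad|t_j(\xi)-1|\le\tfrac1{10}.
\end{equation}

The function $\cT$ is smooth, and it depends only on $\cK(\xi,\eta)=b(\xi)\cdot\Gamma_cb(\eta)$. Indeed,
\begin{equation}\label{uT}
u(q)=-\frac12\int(\rho^2-\rho'^2)\,\cK(\xi,\eta)\,P_q\xi\dd\xi,\qquad\cT(\xi)=\int\big(u(q)\cdot\xi\big)\,\cK(\xi,\eta)\dd\eta .
\end{equation}
We first choose a function $\cK$ without requiring this product form.

For $j=1,4$, let $s_j$ be the height of the triangle with sides $j$ and $2$ over a base of length $5/2$. Put
\[
\zeta=\frac{5\psi_1}{2s_1^2}+\frac{\psi_4}{8s_4^2},\qquad\sigma(\rho,\rho')=\zeta(\rho)\psi_2(\rho')-\psi_2(\rho)\zeta(\rho'),
\]
and, with the standard basis $e_1,e_2,e_3$ of $\R^3$,
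\[
w_n(q)=\psi_{5/2}(|q|)\sum_{i=1}^3\sin(nq_i)P_qe_i,\qquad\cK_n=\sigma(\rho,\rho')\,\big[w_n(\xi-\eta)-w_n(\xi+\eta)\big]\cdot\xi .
\]
Since $w_n$ is transversal, $\cK_n$ is symmetric in $(\xi,\eta)$ and odd in each variable. On the support of $\sigma$, the quantity $|\xi-\eta|^2+|\xi+\eta|^2=2(\rho^2+\rho'^2)$ is close to $10$ or $40$, and not to $25/2$. Hence the two terms in $\cK_n$ have disjoint supports, and $\cK_n$ vanishes near $\{\omega\cdot\omega'=0\}$.

Let $u_n$ and $\cT_n$ be given by \eqref{uT}. By rotational symmetry about $q$, the first term of $\cK_n$ contributes $c(|q|)w_n(q)$ to $u_n$, where
\[
c(|q|)=-\frac14\int(\rho^2-\rho'^2)\,\sigma\,|P_q\xi|^2\dd\xi .
\]
In bipolar coordinates, $\mathrm d\xi=2\pi\rho\rho'|q|^{-1}\mathrm d\rho\dd\rho'$. Thus, on the support of $\psi_{5/2}$ and as $\delta\to0$,
\[
c(|q|)\to-\frac{2\pi}5\big[5(1-4)+(16-4)\big]>0 .
\]
By the Riemann--Lebesgue lemma, the contribution of the second term tends to zero uniformly as $n\to\infty$. The same lemma and the disjointness of the supports give
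\[
\cT_n(\xi)=\frac12\int c(|q|)\,\psi_{5/2}(|q|)^2\,|P_q\xi|^2\,\sigma\dd\eta+o(1)\,(\zeta+\psi_2)(\rho),
\]
uniformly in $\xi$. Now $\mathrm d\eta=2\pi\rho'|q|\rho^{-1}\mathrm d\rho'\dd|q|$, and the coefficients in $\zeta$ compensate the factor $\rho\rho'|P_q\xi|^2$. Hence $\cT_n$ satisfies \eqref{transfer} with $\frac1{20}$ in place of $\frac1{10}$ if we first fix $\delta$ small and then $n$ large.

On $\operatorname{supp}\zeta\times\operatorname{supp}\psi_2$, the function $[w_n(\xi-\eta)-w_n(\xi+\eta)]\cdot\xi/(\omega\cdot\omega')$ is continuous and even in each variable. We approximate it uniformly by $\sum_{i\le l}P_i(\xi)\tilde P_i(\eta)$ with even polynomials. Let $k=2l+1$, let $b$ have the components $0$, $\zeta P_i$, $\psi_2\tilde P_i$, and let $A$ exchange the last two blocks. Then $|b(\xi)\cdot\Gamma_cb(\eta)-\cK_n|$ is bounded by an arbitrarily small multiple of $|\sigma|$. This proves the claim.

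Note that $\cN(f)$ takes values in $e_0^\perp$ and does not depend on $f\cdot e_0$.

\textbf{Step 2: An exact solution of the reduced equation.}
Define
\[
H(\rho\omega)=8\int_\rho^\infty e^{-2K(\omega)(r^4-\rho^4)}\,r^5\,\cT(r\omega)\dd r .
\]
Since $\frac9{10}\cdot64>\frac{11}{10}\cdot48$ and $\delta$ is small, there is $K_0>0$ such that $H>0$ for $\rho<4+\delta$ whenever $0<K<K_0$. For $\rho\ge4+\delta$ we have $H=0$. The function $a_*=\rho^{-3}\sqrt H$ belongs to $E$ and satisfies $a_*\cL a_*=\cT$.

Near the outer edge, $|b|^2/H\le C\psi_4^2/\int_\rho^\infty\psi_4\le C\sup_{[\rho,\infty)}|\psi_4'|\to0$. Hence $\vartheta_*=b/a_*$, extended by zero, is continuous with compact support in $\R^3_*$. If $b$ is multiplied by a constant, then $a_*$ is multiplied by its square. We may therefore assume $|\vartheta_*|\le\frac12$. For $\vartheta\in e_0^\perp$ with $|\vartheta|<1$ we write $n(\vartheta)=\vartheta+\sqrt{1-|\vartheta|^2}\,e_0$. Then
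\begin{equation}\label{reduced}
f_*=a_*n_*,\quad n_*=n(\vartheta_*),\qquad\text{solves}\qquad f_*=n_*\,\cR_0\big(n_*\cdot\cN(f_*)\big).
\end{equation}

We now fix $K$. Let $\cE(\omega)=\int_0^\infty\rho^2H(\rho\omega)\dd\rho$. We require that
\begin{equation}\label{generic}
\text{for each $\omega$ there is a unit vector $e\perp\omega$ with }\ I_{\omega,e}(\cE):=\int_0^\pi\cE(\omega\cos\beta+e\sin\beta)\sin2\beta\dd\beta\ne0 .
\end{equation}
To achieve this, start with $K=K_0/2$ and the corresponding function $\cE_0$. We have
\[
\partial_KH=-8\int_\rho^\infty e^{-2K(r^4-\rho^4)}r^3H\dd r<0\quad\text{for }\rho<4+\delta .
\]
Thus every smooth even function near $\cE_0$ equals $\cE$ for some smooth even $K\in(0,K_0)$.

Cover $\Sp$ by finitely many compact charts, and on each choose smoothly three pairwise independent unit vectors $e\perp\omega$. For each $\omega$, the three functionals $I_{\omega,e}$ are linearly independent on smooth even functions. By compactness, they are independent on one finite-dimensional subspace for all $\omega$. Since $\dim\Sp<3$, Sard's theorem shows that \eqref{generic} holds for almost every perturbation of $\cE_0$ in this subspace.

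Condition \eqref{generic} is stable under uniformly small changes of $K$. So we may take $K$ to be a positive constant plus the square of an even polynomial. Then, for every large even $d$,
\begin{equation}\label{Kpoly}
K(\omega)=\omega^{\otimes d}\cdot\sK_d\,\omega^{\otimes d}\quad\text{with a symmetric positive definite matrix }\sK_d .
\end{equation}

\textbf{Step 3: The outer flow.}
For even integers $m\ge d$ put $R=\sqrt m$, $N=1+d+m$ and
\[
V_m[f](p)=R^{-1}\,Y_{m(\omega\cdot\omega')^N}(f,f)(p/R).
\]
Lemma~\ref{lem:conc}(a) applies, because $|\cos\theta|^N\le e^{-m\sin^2\theta/2}$. For fixed $d$ and $p\ne0$, as $m\to\infty$,
\begin{equation}\label{Vstar}
V_m[f_*](p)\to V_*(p):=-\int(\xi\cdot p)\,e^{-|p_\perp|^2/(2\rho^2)}\,a_*(\xi)^2\,P_p\xi\dd\xi .
\end{equation}
Indeed, dominated convergence applies where $\min(\rho,\rho')\ge\delta'$, and the rest is $O(\delta'^{3/4})$ by \eqref{Ybound} with $j=3$.

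\emph{Step 3.1: Nondegeneracy.}
For a transversal field $V$ with $\|V\|_\circ<\infty$, define on $\omega^\perp$
\[
V^\omega(z)=\int_\R V(z+t\omega)\cdot\omega\dd t .
\]
Since $|V(z+t\omega)\cdot\omega|\le|V|\,|z|/|z+t\omega|$, we have
\begin{equation}\label{Vomega}
|V^\omega(z)|\le C\|V\|_\circ\min\big(|z|^{-1/2},|z|^{-1}\big).
\end{equation}
We claim that $V_*^\omega\not\equiv0$ for every $\omega$. In \eqref{Vstar}, write the direction of $\xi$ as $\pm(z+\sqrt{1-|z|^2}\,\hat p)$, where $\hat p=p/|p|$ and $z\perp p$. A Taylor expansion in $z$ yields
\begin{align*}
V_*(p)&=-2|p|\int_0^\infty\rho^{-2}\int_{|z|<1}z\,e^{-|p|^2|z|^2/(2\rho^2)}\,H\big(\rho z+\rho\sqrt{1-|z|^2}\,\hat p\big)\dd z\dd\rho\\
&=-4\pi|p|^{-3}\,\nabla_{\Sp}\cE(\hat p)+O(|p|^{-4}).
\end{align*}
On the line $re+t\omega$ we substitute $t=r\cot\beta$. As $r\to\infty$,
\[
r^2V_*^\omega(re)\to4\pi\int_0^\pi\sin^2\beta\;\partial_\beta\cE(\omega\cos\beta+e\sin\beta)\dd\beta=-4\pi I_{\omega,e}(\cE).
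\]
The function $V^\omega_*$ is continuous away from the origin, so the claim follows from \eqref{generic}.

\emph{Step 3.2: Doppler shifts.}
For a skew-symmetric $3\times3$ matrix $B$ we define the even continuous function
\begin{equation}\label{doppler}
\begin{aligned}
\varkappa_B[V](\xi)&=\int\Big(e^{-|p_\perp/\rho-B\omega|^2/2}-e^{-|p_\perp/\rho+B\omega|^2/2}\Big)V(p)\cdot\xi\dd p\\
&=2\rho^3\int_{\omega^\perp}e^{-|z-B\omega|^2/2}\,V^\omega(\rho z)\dd z .
\end{aligned}
\end{equation}
On bounded sets, weak-$*$ convergence of $V$ implies locally uniform convergence of $\varkappa_B[V]$. We claim:
\begin{itemize}
\item[(D)] If $V^\omega\not\equiv0$ for all $\omega$, then finite sums of functions $P(\omega)\varkappa_B[V](\xi)$, with even polynomials $P$, are dense in the even continuous functions on every compact annulus in $\R^3_*$.
\end{itemize}
By an even partition of unity on $\Sp$ and the Weierstrass theorem, it suffices to show that for fixed $\omega$ the functions $\rho\mapsto\varkappa_B[V](\rho\omega)$ span a dense subspace on each compact interval.

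Suppose that a measure $\varsigma$ with compact support in $(0,\infty)$ annihilates them. The vector $B\omega$ is arbitrary in $\omega^\perp$, and convolution with a Gaussian is injective on tempered distributions. Hence $\int\rho^3V^\omega(\rho z)\dd\varsigma(\rho)=0$ for almost every $z$. By \eqref{Vomega} we may take Mellin transforms along almost every ray:
\[
\int\rho^{3-s}\dd\varsigma(\rho)\cdot\int_0^\infty r^{s-1}V^\omega(re)\dd r=0\qquad\text{for }\tfrac12<\operatorname{Re}s<1 .
\]
For a set of directions $e$ of positive measure, the second factor is a nonzero holomorphic function. So the first factor, which is entire, vanishes identically. Thus $\varsigma=0$, and (D) is proved.

\emph{Step 3.3: The set of outer flows.}
By Step 3.1, injectivity of Gaussian convolution and compactness, there are finitely many matrices $B_i'$ and $c_1>0$ with $\max_i|\varkappa_{B_i'}[V_*]|\ge2c_1$ on $\Sp$. Let $\cV$ be the set of all transversal fields $V$ with
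\[
\|V\|_\circ\le C_1(\|f_*\|_E+1)^2+1\qquad\text{and}\qquad\max_i\max_{\Sp}\big|\varkappa_{B'_i}[V-V_*]\big|\le c_1 .
\]
This set is convex, and it is compact and metrizable in the weak-$*$ topology. Property (D) holds for every $V\in\cV$. By Lemma~\ref{lem:conc}(a) and \eqref{Vstar}, there is $\epsilon_0\in(0,\|f_*\|_E)$, independent of $d$, such that for all sufficiently large $m$ and all transversal $V$,
\begin{equation}\label{selfmap}
\|f-f_*\|_E\le\epsilon_0\quad\text{and}\quad\|V-V_m[f]\|_\circ\le\epsilon_0\qquad\Longrightarrow\qquad V\in\cV .
\end{equation}

\textbf{Step 4: Unfolding the reduced equation.}
The solution \eqref{reduced} might be degenerate. We compensate for this by finitely many parameters. For scalar $a\in E$ and even $\vartheta\in C_c(\R^3_*;e_0^\perp)$, let
\[
\mathcal F(a,\vartheta)=a-\cR_0\big(\vartheta\cdot\cN(a\vartheta)\big).
\]
We first show that the derivative $D\mathcal F$ at $(a_*,\vartheta_*)$ is surjective. Let $\chi(\rho)\in[0,1]$ be continuous, equal to $1$ for $\rho\le4+\delta-2\delta'$ and to $0$ for $\rho\ge4+\delta-\delta'$. For $\dot\vartheta=-\chi\vartheta_*\dot a/a_*$ we find
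\[
D\mathcal F(\dot a,\dot\vartheta)=\dot a+\cR_0\big(c_\chi\dot a-\mathcal Z\dot a\big),\qquad c_\chi=\frac{\chi\cT}{a_*^2},\qquad\mathcal Z\dot a=\vartheta_*\cdot D\cN(b)\big[(1-\chi)\vartheta_*\dot a\big].
\]
The function $c_\chi$ is supported in a fixed annulus. It is bounded below independently of $\delta'$, because $\cT\ge0$ near the outer edge. By Lemma~\ref{lem:ray}, $(\cL+c_\chi)^{-1}:F\to E$ is bounded independently of $\delta'$. Moreover, $\|\mathcal Z\|\le C\sup|(1-\chi)\vartheta_*|\to0$ as $\delta'\to0$. Hence $\cL+c_\chi-\mathcal Z$ is invertible for small $\delta'$. Given $z\in E$, the choice $\dot a=z-(\cL+c_\chi-\mathcal Z)^{-1}(c_\chi-\mathcal Z)z$ gives $D\mathcal F(\dot a,\dot\vartheta)=z$.

By Lemma~\ref{lem:bounded}(c), $D_a\mathcal F$ is Fredholm of index zero. Its range and the range of $\cR_0$ together span $E$. Let $J\ge0$ be the dimension of its kernel. Choose $\ell_1,\dots,\ell_J\in E'$ which are independent on the kernel, and $g_1,\dots,g_J\in F$ such that the functions $\cR_0g_j$ span a complement of the range. Then $D_a\mathcal F-\sum_j(\cR_0g_j)\ell_j$ is invertible. By surjectivity, and after adding elements of the kernel, we find $(\dot a_j,\dot\vartheta_j)$ with
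\[
D\mathcal F(\dot a_j,\dot\vartheta_j)=\cR_0g_j,\qquad\ell_i(\dot a_j)=\delta_{ij}.
\]
For small $s\in\R^J$ and $\R^k$-valued $f\in E$ we set
\[
\vartheta_s=\vartheta_*+\sum_js_j\dot\vartheta_j,\quad n_s=n(\vartheta_s),\quad\ell(f)=\big(\ell_j(n_*\cdot f-a_*)\big)_{j\le J},\quad\widetilde\cN(f)=\cN(f)+\sum_j\ell(f)_j\,g_jn_* .
\]
Consider the equation
\begin{equation}\label{unfolded}
f=n_s\,\cR_0\big(n_s\cdot\widetilde\cN(f)\big).
\end{equation}
It is a scalar equation for $a$, where $f=an_s$. Since $n_s\cdot n_*=1+O(|s|^2)$, the implicit function theorem yields a solution $a_s=a_*+\sum_js_j\dot a_j+o(|s|)$. Here and below we use that $I-\mathcal X\mathcal Y$ is invertible whenever $I-\mathcal Y\mathcal X$ is. Thus $f_s=a_sn_s$ is a regular branch of \eqref{unfolded}, and $\ell(f_s)=s+o(|s|)$.

We fix a small $s_0>0$ and put $\cP=\{|s|\le s_0\}\times\cV$. A regular branch $f_\alpha$, $\alpha=(s,V)\in\cP$, is called \emph{admissible} if
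\begin{equation}\label{admissible}
\sup_\alpha\|f_\alpha-f_*\|_E<\epsilon_0\qquad\text{and}\qquad\sup_\alpha|s-\ell(f_\alpha)|<s_0 .
\end{equation}
The branch $f_s$ is admissible. Admissibility is preserved in each application of Lemma~\ref{lem:persist}.

\textbf{Step 5: Replacing the projection by Doppler shifts.}
Choose $Q(\vartheta)\in SO(k)$, depending smoothly on $\vartheta$, with $Q(\vartheta)e_0=n(\vartheta)$. As $k$ is odd, there is a skew-symmetric matrix $J_0$ with kernel $\R e_0$. Let $\vartheta_s^j$ be even mollifications which converge uniformly to $\vartheta_s$, and put
\[
Q_s^j=Q(\vartheta^j_s)\,e^{j\rho J_0},\qquad M_s^j=-\tfrac14\rho\,(\partial_\rho Q_s^j)(Q_s^j)^\top .
\]
By \eqref{RM}, $\cR_{M^j_s}$ is the operator of Lemma~\ref{lem:ray} with
\[
\mathcal Q=e^{-K(r^4-\rho^4)}\,Q\big(\vartheta_s^j(\rho\omega)\big)\,e^{j(\rho-r)J_0}\,Q\big(\vartheta_s^j(r\omega)\big)^\top .
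\]
By the Riemann--Lebesgue lemma, $e^{j(\rho-r)J_0}$ may be replaced by $e_0\otimes e_0$ in the limit $j\to\infty$. Hence $\cR_{M^j_s}g\to n_s\cR_0(n_s\cdot g)$ in $E$ for every $g\in F$, uniformly in $s$. By Lemma~\ref{lem:persist} we can fix $j$ such that $\cR_{M_s^j}\widetilde\cN$ has an admissible branch.

Next we prescribe a compact annulus and a tolerance. For each $\alpha=(s,V)$, property (D) gives an approximation of $M^j_s$ on this annulus by a finite sum of terms $P(\omega)\varkappa_B[V]J'$ with skew-symmetric matrices $J'$. The same coefficients work in a neighborhood of $\alpha$. With a finite partition of unity on $\cP$ we obtain
\begin{equation}\label{Malpha}
M_\alpha(\xi)=\sum_i\big(\omega^{\otimes d}\cdot\mathsf P_{i,\alpha}\,\omega^{\otimes d}\big)\,\varkappa_{B_i}[V](\xi)\,J_i ,
\end{equation}
which approximates $M_s^j$ uniformly in $\alpha$. The sum is finite, the matrices $B_i$ and $J_i$ are skew-symmetric, and the symmetric matrices $\mathsf P_{i,\alpha}$ depend continuously on $\alpha$. We take $d$ even and so large that \eqref{Kpoly} holds.

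If the annulus is large and the tolerance small, then $\cR_{M_\alpha}$ is close to $\cR_{M^j_s}$ in norm. So we can fix \eqref{Malpha} such that $\cR_{M_\alpha}\widetilde\cN$ has an admissible branch.

\textbf{Step 6: Polynomial kernels.}
Let $m\ge d$ be even, $R=\sqrt m$ and $N=1+d+m$. The space of species will be
\[
\mathbb H=\R^k\otimes\R^3\otimes(\R^3)^{\otimes d}\otimes(\R^3)^{\otimes m},\qquad L_0=\dim\mathbb H .
\]
We define the isometry $\iota(\omega):\R^k\to\mathbb H$ by $\iota(\omega)f=f\otimes\omega^{\otimes N}$. It is odd in $\omega$. A constant matrix $\sG$ on $\mathbb H$ induces the kernel $\Gamma=\iota(\omega)^\top\sG\,\iota(\omega')$, and
\begin{equation}\label{induce}
\iota^\top X_{\sG}(u,\iota f)=X_\Gamma(u,f),\qquad Y_\sG(\iota f,\iota f)=Y_\Gamma(f,f).
\end{equation}
Let $\mathsf t$ be $N$ times the average of $\omega^{\otimes(d+m)}$ over $\Sp$. Then $\mathsf t\cdot\omega^{\otimes(d+m)}=1$ and $|\mathsf t|^2=N$. With $O_i=e^{B_i/R}$ and a constant $\lambda\ge1$, we define the symmetric matrices
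\begin{align*}
\sG_c&=A\otimes I\otimes\mathsf t\mathsf t^\top,\\
\sG_o&=(\lambda mI-A)\otimes I\otimes I\otimes I+\frac m\lambda\sum_iJ_i\otimes I\otimes\mathsf P_{i,\alpha}\otimes\big(O_i^{\otimes m}-(O_i^\top)^{\otimes m}\big),
\end{align*}
and $\sG=\sG_c+\sG_o$. The kernel induced by $\sG_c$ is $\Gamma_c$. The kernel induced by $\sG_o$ is
\[
\Gamma_o=(\lambda mI-A)(\omega\cdot\omega')^N+\frac m\lambda\sum_i(\omega\cdot\omega')\big(\omega^{\otimes d}\cdot\mathsf P_{i,\alpha}\,\omega'^{\otimes d}\big)\big[(\omega\cdot O_i\omega')^m-(O_i\omega\cdot\omega')^m\big]J_i .
\]
Setting $\omega'=\omega$, we see that
\begin{equation}\label{mass}
\iota(\omega)^\top\sG\,\iota(\omega)=\lambda mI .
\end{equation}
The matrices $O_i$ are rotations by angles $O(1/R)$. Hence, with $C$ independent of $\lambda$, $m$ and $\alpha$,
\[
\|\sG-\lambda mI\|\le Cm,\qquad\big|\Gamma_o-\lambda m(\omega\cdot\omega')^NI\big|\le Cm\,e^{-m\sin^2\theta/4}.
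\]
Using Lemma~\ref{lem:conc}(a), we fix $\lambda$ so large that, for all $m$ and $\alpha$, the matrix $\sG$ is positive definite and
\begin{equation}\label{lambda}
\big\|(\lambda R)^{-1}Y_{\Gamma_o}(f,f)(\cdot/R)-V_m[f]\big\|_\circ\le\epsilon_0/2\qquad\text{whenever }\|f-f_*\|_E\le\epsilon_0 .
\end{equation}

For $\alpha=(s,V)$ we define the outer flow $u_V(q)=\lambda R\,V(Rq)$. It satisfies $\|u_V\|_*\le C/R$. We claim that, for large $m$, the equation
\begin{equation}\label{finite}
f=\cR_0\Big[X_{\Gamma_c+\Gamma_o}\big(u_V+Y_{\Gamma_c}(f,f),f\big)+\sum_j\ell(f)_j\,g_jn_*\Big]
\end{equation}
has an admissible branch. Write the bracket as $\cC^m_\alpha f+\cN^m_\alpha(f)$, where $\cC_\alpha^mf=X_{\Gamma_o}(u_V,f)$. By Lemmas~\ref{lem:bounded}(a) and~\ref{lem:conc}(c), the coefficients of $\cN^m_\alpha-\widetilde\cN$ are $O(R^{-1/4})$. Continuity in $\alpha$ follows from Lemma~\ref{lem:bounded}(b). It remains to study $\cC^m_\alpha$.

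\emph{Step 6.1: Strong convergence.}
Substituting $q=p/R$, we have
\[
\cC^m_\alpha f(\xi)=\int\frac\lambda m\,\Gamma_o(\omega,\omega')\,\big(V(p)\cdot\xi\big)\,f(\xi-p/R)\dd p .
\]
By Lemma~\ref{lem:conc}(b), the region $|p|\ge R\rho/2$ contributes at most $CR^{-2}\rho^{-2}\|f\|_E$. In the remaining region the integrand is at most $C\Theta_\xi(p)|f(\xi-p/R)|$, where
\begin{equation}\label{Theta}
\Theta_\xi(p)=\frac{\rho|p_\perp|}{|p|^3}\,e^{-|p_\perp|^2/(9\rho^2)},\qquad\int\Theta_\xi\dd p=C\rho^2,\qquad\int\Theta_\xi\,|p|^{1/2}\dd p=C\rho^{5/2}.
\end{equation}
As $\rho^2W\le\rho^{-2}$, this gives $|\cC^m_\alpha f|\le C\rho^{-2}\|f\|_E$. Since $\omega'=\omega-p_\perp/(R\rho)+O(R^{-2})$, we have
\[
(\omega\cdot\omega')^N\to e^{-|p_\perp|^2/(2\rho^2)},\quad(\omega\cdot O_i\omega')^m\to e^{-|p_\perp/\rho-B_i\omega|^2/2},\quad(O_i\omega\cdot\omega')^m\to e^{-|p_\perp/\rho+B_i\omega|^2/2}.
\]
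The first limit is even in $p$. It does not contribute, because $V$ is odd. By \eqref{doppler}, \eqref{Malpha} and dominated convergence, $\cC^m_\alpha f\to M_\alpha f$ locally uniformly, and hence in $F$. This convergence is uniform in $\alpha$.

\emph{Step 6.2: Uniform invertibility.}
For $\kappa\ge1$ let $\varpi(\rho)=\kappa\min(\rho,\kappa)$, and equip $E$ with the equivalent norm $\|e^\varpi f\|_E$. Suppose that $\|e^\varpi f\|_E\le1$. We have $e^{\varpi(\rho)-\varpi(|\xi-p/R|)}\le1+C_\kappa(|p|/R)^{1/2}$. So \eqref{Theta} gives
\[
|\cC^m_\alpha f|\le C\rho^2We^{-\varpi}+C_\kappa R^{-1/2}\big(\rho^{-5/2}+\rho^{-3/2}\big),
\]
with $C$ independent of $\kappa$. The function $\rho^3W$ is decreasing. Hence the norm of $\cR_0\cC_\alpha^m$ is at most
\[
C\sup_{\rho>0}\int_\rho^\infty r\,e^{-(\min K)(r^4-\rho^4)-\varpi(r)+\varpi(\rho)}\dd r+C_\kappa R^{-1/2}.
\]
The integral is $O(\rho^{-2})$ for large $\rho$, and on bounded ranges of $\rho$ it tends to zero uniformly as $\kappa\to\infty$. Choosing first $\kappa$ and then $m$ large, the norm is at most $\frac12$.

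Thus the operators $\cR^m_\alpha=(I-\cR_0\cC^m_\alpha)^{-1}\cR_0$ are uniformly bounded and strongly continuous in $\alpha$. By Step 6.1 and the identity
\[
\cR^m_\alpha-\cR_{M_\alpha}=\cR^m_\alpha(\cC^m_\alpha-M_\alpha)\cR_{M_\alpha},
\]
they converge strongly to $\cR_{M_\alpha}$, uniformly in $\alpha$. Lemma~\ref{lem:persist} gives an admissible branch $f_\alpha$ of $\cR^m_\alpha\cN^m_\alpha$. It is also a regular branch of \eqref{finite}, since the two equations differ by the invertible factor $I-\cR_0\cC^m_\alpha$. We fix $m$ so large that \eqref{selfmap} holds as well.

\textbf{Step 7: The mobility tensor.}
Let $\mathsf H=\sG/(\lambda m)$ and $\sK=I\otimes I\otimes\sK_d\otimes I$. For an $\mathbb H$-valued function $w$ and $j=1,\dots,N$, let $\operatorname{curl}_jw$ be the curl with respect to the $j$-th factor $\R^3$. It is a linear function of $\nabla w$. For $\Lambda>0$ we define the constant symmetric tensor $\CC_{\alpha,\Lambda}$ by
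\[
\CC_{\alpha,\Lambda}\nabla\varphi:\nabla\varphi=\sum_{i=1}^3\sK\partial_iw\cdot\partial_iw+\Lambda\sum_{j=1}^N|\operatorname{curl}_jw|^2,\qquad w=\mathsf H^{-1/2}\varphi .
\]
It is positive definite, because $\sK$ is. Its symbol is
\[
C(\omega)=\mathsf H^{-1/2}\big(\sK+\Lambda\mathsf D(\omega)\big)\mathsf H^{-1/2},
\]
where $\mathsf D(\omega)$ is the sum of the projections $I-\omega\otimes\omega$ in the $N$ factors. The kernel of $\mathsf D(\omega)$ is the range of $\iota(\omega)$.

From now on we use odd $\mathbb H$-valued functions in $E$ and $F$. The operator $-\frac14\mathsf H(\rho\partial_\rho+3)+\rho^4(\sK+\Lambda\mathsf D)$ has an inverse $\cR^\Lambda_\alpha$ as in Lemma~\ref{lem:ray}, with
\[
\mathcal Q=\mathsf H^{-1/2}e^{-(r^4-\rho^4)C(\omega)}\mathsf H^{-1/2}
\]
and with constants independent of $\Lambda$. As $\Lambda\to\infty$, the exponential converges for $r>\rho$ to the exponential of the compression of $C(\omega)$ to the range of $\mathsf H^{1/2}\iota$, extended by zero. The convergence is locally uniform and uniform in $\alpha$, since $\mathsf D$ has constant rank. By \eqref{mass}, $\mathsf H^{1/2}\iota$ is an isometry, and by \eqref{Kpoly} the compression equals $K(\omega)$. Therefore $\cR_\alpha^\Lambda\to\iota\cR_0\iota^\top$ in norm.

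Consider the equation
\begin{equation}\label{full}
h=\cR^\Lambda_\alpha\Big[X_\sG\big(u_V+Y_{\sG_c}(h,h),h\big)+\sum_j\ell(\iota^\top h)_j\,g_j\,\iota n_*\Big].
\end{equation}
By \eqref{induce} and \eqref{finite}, $\iota f_\alpha$ is a regular branch of its limit as $\Lambda\to\infty$. By Lemma~\ref{lem:persist}, equation \eqref{full} has for large $\Lambda$ a regular branch $h_\alpha$ which is as close to $\iota f_\alpha$ as we wish.

\textbf{Step 8: The fixed point.}
Define on $\cP$ the map
\[
\alpha=(s,V)\longmapsto\Big(s-\ell(\iota^\top h_\alpha),\ (\lambda R)^{-1}Y_{\sG_o}(h_\alpha,h_\alpha)(\cdot/R)\Big).
\]
It is continuous by Lemma~\ref{lem:bounded}(a). If $\Lambda$ is large, it maps $\cP$ into itself, by \eqref{admissible}, \eqref{lambda} and \eqref{selfmap}. The Schauder--Tychonoff theorem provides a fixed point $\alpha$.

Write $h=h_\alpha$. Then $\ell(\iota^\top h)=0$ and $u_V=Y_{\sG_o}(h,h)$. So \eqref{full} reads
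\[
-\tfrac14\mathsf H(\rho\partial_\rho+3)h+\rho^4(\sK+\Lambda\mathsf D)h=X_\sG(u,h),\qquad u=Y_\sG(h,h).
\]
Consequently $\tilde h=\sqrt{\lambda m}\,\sG^{1/2}h$ and $\tilde u=\lambda m\,u$ solve \eqref{fourier} for the tensor $\CC_*=\CC_{\alpha,\Lambda}$. We have $h\ne0$, because $\epsilon_0<\|f_*\|_E$. Hence also $u\ne0$.

Finally, let $\Phi(y)=-\int\sin(y\cdot\xi)\,\tilde h(\xi)\dd\xi$. By Lemma~\ref{lem:ray}, $|\tilde h|\le C\rho^{-3}(1+\rho)^{-2}$, so the integral converges and $\widehat{\nabla\Phi}$ has the stated bound. An integration by parts in $\rho$ produces no boundary term at $\rho=0$. Thus $\Phi$ is an odd distributional solution of \eqref{profile}.

By \eqref{fourier} and Lemma~\ref{lem:bounded}(a), $\partial_\rho(\rho^3\tilde h)$ is bounded for $\rho\le1$. The integrals $\int_0^r\sin(\rho\,y\cdot\omega)\rho^{-1}\dd\rho$ are uniformly bounded. Hence $\Phi$ is bounded. If $\tilde h=O(\rho^{-n})$ at infinity for some $n\ge5$, then $\tilde u=O(|q|^{2-n})$ and $X_I(\tilde u,\tilde h)=O(\rho^{2-n}\log\rho)$, so that $\tilde h=O(\rho^{-n-1})$. Therefore $\Phi$ is smooth.
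\end{proof}

\section{Finite-time blow-up for the (MCHD) system}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $x_0=0$. We write $\varphi=\bar\varphi+\sqrt{\mathfrak m\nu}\,\phi$ and multiply time by $\mathfrak m\gamma\eps$. This reduces the problem to $\nu=\gamma=\eps=1$ and $\CC=\CC_*$, with new functions $\Psi$ and $S$. We modify them outside the ball of radius $\|\Phi\|_\infty+1$ so that they are smooth with compact support.

We work on a time interval $[-t_0,0)$ with $t_0\le1$, and write $\tau=-t$. Put
\[
\cA\phi=\Div(\CC_*\nabla\Delta\phi),\qquad\mathsf N(\phi)=-(\nabla\phi)\,\PP\big((\nabla\phi)^\top\Delta\phi\big),\qquad\phi_*(x,t)=\Phi(x/\tau^{1/4}).
\]
Then $\partial_t\phi_*+\cA\phi_*+\mathsf N(\phi_*)=0$ in $\R^3$. We use the seminorm $[\phi]=\|\nabla\phi\|_{L^6}+\|\nabla^2\phi\|_{L^2}$. The trilinear form behind $\mathsf N$ is bounded from this seminorm into $L^{6/5}$. Moreover, $[\phi_*]=C\tau^{-1/8}$. Since $|\widehat{\nabla\phi_*}|\le C|\xi|^{-2}$, the function $\phi_*$ is bounded in $H^1(\Omega)\cap L^\infty$, uniformly in $t$.

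Let $\PP_\Omega f=f-\nabla p$, where $\Delta p=\Div f$ in $\Omega$ and $p=0$ on $\partial\Omega$. This operator is bounded on $L^{3/2}(\Omega)$. Let $\mathsf N_\Omega$ be defined like $\mathsf N$, with $\PP_\Omega$ in place of $\PP$. Let $\cA_\Omega$ be the weak realization of $\cA$ with the boundary conditions $\partial_{\mathbf n}\phi=0$ and $(\CC_*\nabla\Delta\phi)\mathbf n=0$. We have to solve
\begin{equation}\label{abstract}
\partial_t\phi+\cA_\Omega\phi+\mathsf N_\Omega(\phi)=\mathcal G(\phi):=\Div\big(\CC_*\nabla\Psi_\varphi(\phi)\big)-(\nabla\phi)\,\PP_\Omega\nabla\Psi(\phi)+S(\phi)
\end{equation}
in $H^1(\Omega)'$, where the divergence is understood in the weak sense, without boundary term.

\textbf{Step 1: Decay of the profile.}
Let $Z$ be the space of functions on $\R^3$ with $[w]<\infty$, modulo constants, with the norm $\|\nabla^2w\|_{L^2}$. In the variables $y=x/\tau^{1/4}$ and $s=-\log\tau$, the free evolution is
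\[
\mathcal S_0(s)w=\big(e^{-(1-e^{-s})\cA}w\big)(e^{-s/4}\,\cdot\,),\qquad\|\mathcal S_0(s)\|_{Z\to Z}\le e^{-s/8}.
\]
The integrated form of \eqref{fourier} states that $\Phi=-\int_0^\infty\mathcal S_0(s)\big((\nabla\Phi)U\big)\dd s$.

For $\beta\in\{0,\frac14\}$, let $[\,\cdot\,]_\beta$ be the seminorm $[\,\cdot\,]$ with the weight $(1+|y|)^\beta$. The kernel of $e^{-\cA}$ is a Schwartz function. So Young's inequality gives
\begin{equation}\label{smoothing}
[\mathcal S_0(s)g]_\beta\le C(1-e^{-s})^{-3/4}\,e^{(\beta/4-1/8)s}\,\big\|(1+|y|)^\beta g\big\|_{L^{6/5}} .
\end{equation}
Split $U\in L^{3/2}$ into a compactly supported part and a part of small norm. The small part can be inverted by a Neumann series, which converges for both values of $\beta$. Hence $[\Phi]_{1/4}<\infty$. For every $r_0>0$ it follows that
\begin{equation}\label{tail}
[\phi_*]_{\{|x|>r_0\}}\le C\tau^{1/16-1/8}.
\end{equation}

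\textbf{Step 2: The inner linear problem.}
The operator $D\mathsf N(\Phi):Z\to L^{6/5}$ is bounded. On $Z\cap\dot H^3$ it is compact, by Rellich's theorem and because the tails of $\nabla\Phi$, $\Delta\Phi$ and $U$ are small in $L^6$, $L^2$ and $L^{3/2}$, respectively.

By \eqref{smoothing} and Duhamel's formula, the linearized equation in self-similar variables generates a semigroup $\mathcal S$ on $Z$ with $\|\mathcal S(s)\|_{L^{6/5}\to Z}\le Cs^{-3/4}$ for $s\le1$. The difference
\[
\mathcal S(1)-\mathcal S_0(1)=-\int_0^1\mathcal S(1-s)\,D\mathsf N(\Phi)\,\mathcal S_0(s)\dd s
\]
is compact, since $\mathcal S_0(s)$ is smoothing. Thus the spectrum of $\mathcal S(1)$ outside the disc of radius $e^{-1/8}$ consists of isolated eigenvalues of finite multiplicity. We fix $\sigma\in(0,\frac1{16})$ such that no eigenvalue has modulus $e^{-\sigma}$. Let $\Pi$ be the spectral projection of finite rank for the eigenvalues of larger modulus. By density there is a finite-dimensional space $Z_0\subset C_c^\infty$ which $\Pi$ maps isomorphically onto $\Pi Z$.

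Consider a recursion $w_{n+1}=\mathcal S(1)w_n+g_n$ with $\|g_n\|_Z\le e^{-\sigma n}$. Choose $w_0\in Z_0$ with $\Pi w_0=-\sum_n\mathcal S(1)^{-n-1}\Pi g_n$. Then $\|w_n\|_Z\le Ce^{-\sigma n}$.

To express this in the original variables, we define for $0<\beta<\frac18$
\[
\tn w_\beta=\sup_t\Big(\tau^{1/8-\beta}[w(t)]+t_0^{-\beta}\big(\|w(t)\|_{L^\infty}+\|\nabla w(t)\|_{L^2}\big)\Big),\qquad|g|_\beta=\sup_t\tau^{3/8-\beta}\|g(t)\| .
\]
The last norm is that of $L^{6/5}$ on $\R^3$ and that of $H^1(\Omega)'$ on $\Omega$. We obtain a linear map $g\mapsto w$ with
\begin{equation}\label{inner}
\partial_tw+\cA w+D\mathsf N(\phi_*)w=g\ \text{ in }\R^3\times(-t_0,0),\qquad\tn w_\sigma\le C|g|_\sigma .
\end{equation}
Indeed, for $t_0=1$ the bound on $[w]$ has just been proved. The other two bounds follow from Duhamel's formula for $e^{-t\cA}$. The initial value lies in $Z_0$, and $e^{-t\cA}$ maps $L^{6/5}$ to $L^\infty$ and to $\dot H^1$ with norms $Ct^{-5/8}$ and $Ct^{-1/2}$. By scaling, $C$ does not depend on $t_0\le1$.

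\textbf{Step 3: The outer linear problem.}
Let $\mathcal H^r$, $-1\le r\le3$, be the scale of spaces generated by the Neumann Laplacian $\Delta_N$. Thus $\mathcal H^{-1}=H^1(\Omega)'$, and $\mathcal H^2$ consists of the $H^2$ functions with zero normal derivative. We have $\cA_\Omega=\mathcal M(-\Delta_N)$, where $\mathcal M:\mathcal H^1\to\mathcal H^{-1}$ is given by the form $\int_\Omega\CC_*\nabla\,\cdot:\nabla\,\cdot$.

On elements with mean value zero, $\cA_\Omega$ is positive and self-adjoint in $\mathcal H^{-1}$ for the inner product $\langle\cdot,\mathcal M^{-1}\cdot\rangle$, and its domain is $\mathcal H^3$. It annihilates constants. By interpolation, on bounded time intervals,
\begin{equation}\label{semigroup}
\|e^{-t\cA_\Omega}\|_{\mathcal H^r\to\mathcal H^{r'}}\le Ct^{-(r'-r)/4}\qquad(-1\le r\le r'\le3).
\end{equation}
Agmon's inequality gives in addition the bound $Ct^{-5/8}$ from $\mathcal H^{-1}$ to $L^\infty$. Hence the solution of $\partial_tz+\cA_\Omega z=g$ with $z(-t_0)=0$ satisfies
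\begin{equation}\label{outer}
\tn z_{3\sigma/2}\le C|g|_{3\sigma/2}.
\end{equation}

\textbf{Step 4: Gluing.}
Choose $\chi_0,\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi_0=1$ near the origin and $\chi=1$ near $\operatorname{supp}\chi_0$. For $w$ on $\R^3$ and $z$ on $\Omega$ we put
\[
\phi=\chi(\phi_*+w)+z\ \text{ in }\Omega,\qquad\tilde\phi=\phi_*+w+\chi z\ \text{ in }\R^3 .
\]
These functions agree where $\chi=1$. The function $\phi$ solves \eqref{abstract} provided that
\begin{alignat*}{2}
\partial_tw+\cA w+D\mathsf N(\phi_*)w&=g_1&&:=-\mathsf N(\tilde\phi)+\mathsf N(\phi_*)+D\mathsf N(\phi_*)w,\\
\partial_tz+\cA_\Omega z&=g_2&&:=\chi\mathsf N(\tilde\phi)-\mathsf N_\Omega(\phi)+\mathcal G(\phi)-(\cA\chi-\chi\cA)(\phi_*+w).
\end{alignat*}
Suppose that $\tn w_\sigma+\tn z_{3\sigma/2}\le1$. Then $[\phi]+[\tilde\phi]\le C\tau^{-1/8}$, and both functions are bounded in $H^1(\Omega)\cap L^\infty$.

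Each term of $g_1$ contains $z$ or two factors $w$. Therefore $\|g_1\|\le C\tau^{3\sigma/2-3/8}$.

The commutator in $g_2$ is of third order and is supported inside $\Omega$. Like $\mathcal G(\phi)$, it is $O(\tau^{-1/8})$ in $\mathcal H^{-1}$. For the remaining part of $g_2$, let $f=-(\nabla\phi)^\top\Delta\phi$ and $\tilde f=-(\nabla\tilde\phi)^\top\Delta\tilde\phi$. Since $\chi_0f=\chi_0\tilde f$,
\begin{align*}
\chi\mathsf N(\tilde\phi)-\mathsf N_\Omega(\phi)&=(\chi\nabla\tilde\phi-\nabla\phi)\,\PP(\chi_0f)+(\nabla\phi)(\PP-\PP_\Omega)(\chi_0f)\\
&\quad+\chi(\nabla\tilde\phi)\,\PP\big((1-\chi_0)\tilde f\big)-(\nabla\phi)\,\PP_\Omega\big((1-\chi_0)f\big).
\end{align*}
In the first term, $\PP(\chi_0f)$ is evaluated only at a positive distance from $\operatorname{supp}\chi_0$. In the second, $(\PP-\PP_\Omega)(\chi_0f)$ is the gradient of a harmonic function with smooth boundary values. Both fields are therefore bounded by $C\|\chi_0f\|_{L^1}\le C\tau^{-1/8}$. By \eqref{tail} and $\sigma<\frac1{16}$,
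\[
\|(1-\chi_0)f\|_{L^{3/2}}+\|(1-\chi_0)\tilde f\|_{L^{3/2}}\le C\tau^{2\sigma-1/4}.
\]
Altogether $\|g_2\|\le C\tau^{2\sigma-3/8}$, and so
\[
|g_1|_\sigma+|g_2|_{3\sigma/2}\le Ct_0^{\sigma/2}.
\]
All terms are multilinear, up to smooth functions of $\phi$ which are controlled in $L^\infty$. Hence the same estimates show that $(w,z)\mapsto(g_1,g_2)$ has Lipschitz constant $Ct_0^{\sigma/2}$. By \eqref{inner} and \eqref{outer}, the contraction principle yields a solution for small $t_0$.

\textbf{Step 5: Properties of the solution.}
We have $\|\phi\|_{L^\infty}\le\|\Phi\|_{L^\infty}+1$, so the modification of $\Psi$ and $S$ has no effect. The function $\phi\in C([-t_0,0);\mathcal H^2)$ is a mild solution of \eqref{abstract}. The operator $\cA_\Omega$ is sectorial in $\mathcal H^{-1}$, the space $\mathcal H^2$ is the domain of its power $3/4$, and the nonlinearity is smooth from $\mathcal H^2$ to $\mathcal H^{-1}$. Such solutions are smooth functions of $t\in(-t_0,0)$ with values in $\mathcal H^2$ \cite[Sect.~3.4]{Henry}. Elliptic regularity, applied in turn to $\mu$, $\phi$ and $p$ and to their time derivatives, gives smoothness on $\overline\Omega\times(-t_0,0)$. We take $-t_0/2$ as the initial time.

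The solution is bounded in $H^1\cap L^\infty$, and so the mean value of $\mu$ is bounded. The energy law \eqref{energy}, with the additional term $\int_\Omega S(\phi)\cdot\mu\dd x$, then gives (i).

Near the origin, $\phi-\phi_*=w+z$, and $[w]+[z]\le\tau^{\sigma-1/8}$. By Morrey's inequality, the oscillation of $w+z$ on a ball of radius $r\tau^{1/4}$ is at most $Cr^{1/2}\tau^\sigma$. This proves (ii). Since $\Phi$ is not constant, the first two bounds in (iii) follow as well.

Finally, the estimates of Step 4 show that
\[
\big\|v-\tau^{-3/4}U(\cdot/\tau^{1/4})\big\|_{L^{3/2}(\Omega)}\le C\tau^{\sigma-1/4}.
\]
Hence $\tau^{3/4}v(\tau^{1/4}\,\cdot\,,t)\to U\not\equiv0$ in $L^{3/2}_{\mathrm{loc}}(\R^3)$, which gives the last bound in (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
We apply \eqref{semigroup}, for the tensor $\gamma\eps\CC$, in Duhamel's formula. By interpolation, $\varphi\in L^8(0,T;L^\infty)$. So the terms containing $\Psi$ and $S$ belong to $L^4(0,T;\mathcal H^{-1})$, and their contribution is bounded in $\mathcal H^r$ for all $r<2$.

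The convection term belongs to $L^2(0,T;L^{3/2})\subset L^2(0,T;\mathcal H^{-1/2})$. Hence $\varphi\in L^\infty(0,T;\mathcal H^r)$ for all $r<\frac32$. It follows that $(\nabla\varphi)v\in L^2(0,T;L^q)$ for all $q<2$. A second application of \eqref{semigroup} proves the claim.
\end{proof}

\end{document}
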